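\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[parfill]{parskip}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{Question}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\bK}{\overline{\mathsf{K}}}
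\newcommand{\Lpr}{\Lambda^{\mathrm{pr}}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Ann}{\mathrm{Ann}}
\newcommand{\add}{\mathrm{add}}
\newcommand{\res}{\mathrm{res}}
\newcommand{\ind}{\mathrm{ind}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\oa}{{\bar{0}}}

\title[$K$-theory of primitive quotients]{The $K$-theory of primitive quotients of enveloping algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Primitive ideals, Grothendieck groups, projective modules, Harish-Chandra bimodules, category O, Lie superalgebras}
\subjclass[2020]{17B35, 16E20, 19A49}

\begin{document}

\begin{abstract}
We determine the Grothendieck group of finitely generated modules over every primitive quotient of the enveloping algebra of a semisimple Lie algebra or a classical Lie superalgebra. Its rank is the number $N$ of simple modules of the quotient in category~$\cO$, and its torsion is killed by the order of the Weyl group. We also determine the higher $K$-groups of this module category up to finite summands.

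For semisimple Lie algebras we prove that the Grothendieck group of projective modules has rank $N$ too, and that in type $A$ it is free with an explicit basis. This extends results of Hodges and of Holland and Polo from minimal to arbitrary primitive ideals.
\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the algebraic $K$-theory of the rings $A=U(\fg)/I$, with $I$ a primitive ideal. Such a ring has two Grothendieck groups: $\sG_0(A)$ for finitely generated modules and $\sK_0(A)$ for finitely generated projective modules. They differ in general, since $A$ often has infinite global dimension. We write $N$ for the number of simple modules in category~$\cO$ which are annihilated by~$I$, and $W$ for the Weyl group.

For semisimple $\fg$ and {\em minimal} $I$ the subject is well developed. If the central character is regular, Hodges~\cite{Ho} used localisation~\cite{BB} to identify $\sK_0(A)=\sG_0(A)$ with the Grothendieck group of the flag variety. Holland and Polo~\cite{HP} proved his conjecture that $\sK_0(A)$ is free of rank $N$ for singular central characters as well, see also~\cite{Po}. These methods treat $A$ as a ring of twisted differential operators on a flag variety, and a general primitive quotient has no such description. To our knowledge, neither group was previously known to have finite rank for arbitrary~$I$.

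The first difficulty is therefore to replace the flag variety. We use the category of Harish-Chandra bimodules with a left action of $A$ and a right action of the whole enveloping algebra. Its objects have finite length, and its Grothendieck group $\Lambda(A)$ is a module over the representation ring $R(G)$ of the simply connected group. We prove that
$$\sG_0(A)\;\cong\;\Lambda(A)\otimes_{R(G)}\Z\;\cong\;\Z^N\oplus F_0,\qquad \sG_n(A)\;\cong\;\sK_n(\C)^N\oplus F_n\quad(n\ge1),$$
where all $F_n$ are finite and $F_0$ is killed by $|W|$. The first isomorphism is a noncommutative version of a theorem of Merkurjev~\cite{Me}. It gives a presentation of $\sG_0(A)$ in terms of Kazhdan--Lusztig multiplicities. The displayed formulas also hold for all classical Lie superalgebras.

The second difficulty is that this argument relies on d\'evissage, which is not available for projective modules. For semisimple $\fg$ we get around it by cutting $A$ into simple rings, one for each primitive ideal containing $I$, and separating their contributions with projective functors. We find that $\sK_0(A)$ is the direct sum of $\Z^N$ and a group killed by a power of~$|W|$. In type $A$ we show that this second summand vanishes, as do all negative $K$-groups. The statement conjectured by Hodges thus holds for {\em every} primitive ideal of $U(\mathfrak{sl}_n)$. Outside type $A$ we do not decide whether $\sK_0(A)$ can have torsion.

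Section~\ref{SecPrel} fixes notation and lists the results we quote. Section~\ref{SecEq} compares equivariant and ordinary modules. Finitely generated modules are treated in Section~\ref{SecG} and projective modules in Section~\ref{SecK}. In Section~\ref{SecA} we specialise to type $A$.

\section{Preliminaries}\label{SecPrel}

\subsection{Conventions}
We work over $\C$. Let $\fk=\fn^-\oplus\fh\oplus\fn$ be a semisimple Lie algebra, with enveloping algebra $U$ and Weyl group~$W$. Let $G\supset B\supset T$ be the simply connected group and its subgroups with Lie algebras $\fh\oplus\fn$ and~$\fh$. We write $\Upsilon\supset\Upsilon^+$ for the integral and the dominant integral weights. The representation ring $R(T)=\Z[\Upsilon]$ is free of finite rank over $R(G)$, by~\cite{St}. Both rings act on $\Z$ through the dimension.

A weight $\lambda\in\fh^\ast$ is dominant if $\langle\lambda+\rho,\alpha^\vee\rangle\notin\Z_{<0}$ for all positive roots $\alpha$, and regular if its stabiliser for the dot action is trivial. Its integral Weyl group is $W^\lambda$. We have the Verma module $M_\lambda$, its simple quotient $L_\lambda$, the corresponding maximal ideal $\fm_\lambda$ of the centre $Z(U)$, and $U_\lambda=U/U\fm_\lambda$.

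An abelian group is {\em negligible} if it is killed by a power of~$|W|$. An {\em isogeny} is a homomorphism with negligible kernel and cokernel. Two groups are {\em isogenous} if they are isomorphic in the Serre quotient by the negligible groups. A group isogenous to $\Z^N$ is the direct sum of $\Z^N$ and a negligible group.

\subsection{Harish-Chandra algebras}
A Harish-Chandra bimodule over $U$ is a finitely generated bimodule with locally finite adjoint action. It is finitely generated on each side, with the same Gelfand--Kirillov dimension $d(-)$ on both sides. If $Z(U)$ acts on one side through a finite dimensional quotient, then the bimodule has finite length and the same holds on the other side. See \cite[Chapters 6 and 10]{Ja}.

A {\em Harish-Chandra algebra} is an algebra $A$ with a homomorphism $U\to A$ which makes it a Harish-Chandra bimodule of finite length. Such an algebra is noetherian, and the adjoint action integrates to an action of $G$ by automorphisms. A bimodule over two such algebras, or over $A$ and $U$, is called Harish-Chandra if it is so over~$U$. If $X$ is one, with left annihilator $J\subset A$, then $d(X)=d(A/J)$, because $A/J$ embeds in a finite sum of copies of~$X$. The same holds on the right.

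Let $\cO(A)$ be the category of finitely generated $A$-modules on which $\fn$ acts locally nilpotently. They have finite length over $U$. A simple one is a weight module, with weights in one coset of~$\Upsilon$. It is a quotient of $A\otimes_UL_\mu\in\cO(A)$ for one of finitely many $\mu$. Hence the number $N(A)$ of simple objects in $\cO(A)$ is finite.

Let $\cB(A)$ be the category of Harish-Chandra $(A,U)$-bimodules, and $\Lambda(A)$ its Grothendieck group. For a finite dimensional $G$-module $V$ we have the exact functor $-\otimes V$ on $\cB(A)$, where $A$ acts on the first factor and the adjoint action is diagonal. This makes $\Lambda(A)$ an $R(G)$-module. The projective objects of $\cB(A)$ are the summands of the objects $A\otimes V$. If $Y$ is one of them, the right action of $U$ makes $\End_A(Y)^{\op}$ a Harish-Chandra algebra.

\begin{example}\label{ExHC}${}$
\begin{enumerate}[(a)]
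\item If $I$ is an ideal of $U$ such that $I\cap Z(U)$ has finite codimension in $Z(U)$, then $U/I$ is a Harish-Chandra algebra. This includes all primitive ideals. Here $N(U/I)$ is the number of weights $\mu$ with $IL_\mu=0$.
\item Let $\fg$ be a classical Lie superalgebra, so $\fg$ is finite dimensional, $\fg_{\oa}$ is reductive and $\fg_{\bar1}$ is a semisimple $\fg_{\oa}$-module. Set $\fk=[\fg_{\oa},\fg_{\oa}]$. A primitive ideal $I$ of $U(\fg)$ is the annihilator of a simple module in category $\cO$, by \cite{Mu} and \cite[Theorem~4.1]{CC}. It thus contains an ideal of finite codimension in the centre of $U(\fg_{\oa})$. Hence $U(\fg)/I$ and $A=(U(\fg)/I)\rtimes\Z/2$ are Harish-Chandra algebras. The $A$-modules are the supermodules killed by $I$, and $N(A)$ counts the simple ones in $\cO$ up to even isomorphism. Bimodules with a left action of $\fg$ and a right action of $\fg_{\oa}$ were studied in \cite[Section~3]{CC}.
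\end{enumerate}
\end{example}

\subsection{Bimodules over $U$}
We write $\cL(M,M')$ for the bimodule of adjoint-finite linear maps $M\to M'$. Projective functors, meaning summands of functors $-\otimes V$, are written on the right. We need the following results from \cite[Sections 3 and 5]{BG} and \cite[Chapters 6 and 7]{Ja}.

\begin{enumerate}
\item[(B1)] For dominant $\nu$, the functor $\cL(M_\nu,-)$ is exact on $\cO$. For $\mu\in\nu+\Upsilon$, the bimodule $X(\mu,\nu):=\cL(M_\nu,L_\mu)$ is zero if some positive root $\alpha$ satisfies $\langle\nu+\rho,\alpha^\vee\rangle=0<\langle\mu+\rho,\alpha^\vee\rangle$. Otherwise it is simple, with left annihilator $\Ann L_\mu$. Each simple Harish-Chandra bimodule killed by $\fm_\nu$ on the right arises from exactly one $\mu$.
\item[(B2)] For $\mu-\nu\in\Upsilon$, the class $[\mu,\nu]$ of $\cL(M_\nu,M_\mu^\vee)$ depends only on the orbit of $(\mu,\nu)$ under the diagonal dot action. These classes, one for each orbit, form a basis of the Grothendieck group of Harish-Chandra bimodules of finite length.
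\item[(B3)] Let $\lambda$ be regular and dominant, let $\nu\in\lambda+\Upsilon$ be dominant, and let $\theta_\lambda^\nu$ be the translation functor. Then $X(\mu,\lambda)\theta_\lambda^\nu\cong X(\mu,\nu)$ and $\End_U(U_\lambda\theta_\lambda^\nu)^{\op}\cong U_\nu$. The latter is the isomorphism $U_\nu\cong\cL(M_\nu,M_\nu)$, transported through the equivalence of \cite[Theorem~5.9]{BG} with the sides exchanged.
\item[(B4)] Let $\lambda$ be regular and dominant. Let $\cH_\lambda$ be the category of Harish-Chandra bimodules which are killed on both sides by a power of $\fm_\lambda$ and have adjoint weights in the root lattice. Its simple objects are the $X_w=X(w\cdot\lambda,\lambda)$, for $w\in W^\lambda$. There are projective functors $\theta_w$ on $\cH_\lambda$ such that $U_\lambda\theta_w$ is the projective cover of $X_w$ in $\cB(U_\lambda)$. The Grothendieck group of $\cH_\lambda$ is the regular representation of $W^\lambda$, and the $\theta_w$ act on it through a $\Z$-basis $\{[\theta_w]\}$ of $\Z W^\lambda$.
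\end{enumerate}

\subsection{$K$-theory}
For a noetherian ring $R$, the groups $\sG_n(R)$, $n\ge0$, are the $K$-groups of finitely generated modules. For any ring, the groups $\sK_n(R)$, $n\in\Z$, are those of finitely generated projective modules. We use the additivity, resolution, d\'evissage and localisation theorems of \cite{Qu}, and the following facts about $\C$-algebras.

\begin{enumerate}
\item[(K1)] If $R$ is noetherian of finite global dimension, then $\sK_n(R)=\sG_n(R)$ for $n\ge0$ and $\sK_n(R)=0$ for $n<0$.
\item[(K2)] An $(R,R')$-bimodule which is finitely generated projective over $R$ induces maps $\sK_n(R')\to\sK_n(R)$. These are additive in short exact sequences of such bimodules.
\item[(K3)] Dividing by a nilpotent ideal does not change $\sK_n$ for $n\le0$. For a prime $p$, it does not change $\sK_n(-;\Z/p)$ for any $n$, see \cite{We}.
\item[(K4)] For a finitely generated projective $R$-module $Y$ with trace ideal $J$ and $S=\End_R(Y)^{\op}$, there is an exact sequence
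$$\sK_0(S)\to\sK_0(R)\to\sK_0(R/J)\to\sK_{-1}(S)\to\sK_{-1}(R)\to\cdots.$$
With coefficients in $\Z/p$ it extends to all degrees.
\end{enumerate}
Statement (K4) is the localisation sequence \cite{Sc} for perfect complexes modulo those generated by $Y$. Up to summands, the quotient consists of the perfect modules over a connective dg algebra with $H^0=R/J$. Passing to $H^0$ changes neither $\sK_n$ for $n\le0$, by \cite[Theorem~9.53]{BGT}, nor $K$-theory with coefficients in $\Z/p$, by \cite[Section~2]{LT}.

\section{Equivariant modules}\label{SecEq}

Fix a Harish-Chandra algebra $A$. For a closed subgroup $H\subset G$, let $\cM^H(A)$ be the category of finitely generated $A$-modules with a compatible rational $H$-action, and let $\sG_n^H(A)$ be its $K$-groups. We use the same notation for $A\otimes R$, with $R$ a finitely generated commutative $H$-algebra. This ring is noetherian, as it is finite over $U\otimes R$.

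Write $\star$ for the differential of the $H$-action on $X\in\cM^H(A)$. The formula
\begin{equation}\label{eqRight}
x\xi\;:=\;\xi x-\xi\star x,\qquad\mbox{for $x\in X$ and $\xi\in\mathrm{Lie}\,H$,}
\end{equation}
defines a right action of $\mathrm{Lie}\,H$ which commutes with $A$. It identifies $\cM^G(A)$ with $\cB(A)$.

For varieties, parts (ii)--(iv) below are due to Thomason \cite{Th} and Merkurjev \cite{Me}.

\begin{thm}\label{ThmEq}
The following statements hold for all $n\ge0$, and also for $K$-theory with finite coefficients.
\begin{enumerate}[(i)]
\item The product map $\Lambda(A)\otimes_{\Z}\sK_n(\C)\to\sG_n^G(A)$ is bijective.
\item Restriction induces an isomorphism $\sG_n^G(A)\otimes_{R(G)}R(T)\cong\sG_n^B(A)$.
\item Restriction induces an isomorphism $\sG_n^B(A)\cong\sG_n^T(A)$.
\item For a subtorus $H\subset T$ and a non-trivial character $\chi$ of $H$ with kernel $H'$, there is an exact sequence
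$$\cdots\to\sG_n^{H}(A)\xrightarrow{1-e^\chi}\sG_n^{H}(A)\to\sG_n^{H'}(A)\to\sG_{n-1}^{H}(A)\to\cdots\to\sG_0^{H'}(A)\to0.$$
\end{enumerate}
\end{thm}

We first give an equivariant form of \cite[\S6, Theorems 6 and 7]{Qu}.

\begin{lem}\label{LemHtp}
Let $R$ be a commutative $H$-algebra with an exhaustive $H$-stable filtration $\C=R_0\subset R_1\subset\cdots$, such that $\mathrm{gr}R$ is a polynomial ring in finitely many variables. Then $-\otimes R$ induces an isomorphism $\sG^H_n(A)\cong\sG_n^H(A\otimes R)$.
\end{lem}
\begin{proof}
Let $R'$ be a connected graded polynomial $H$-algebra, and consider the $\Z$-graded objects of $\cM^H(A\otimes R')$, with $A$ in degree zero. Each one is a quotient of some $X\otimes R'$, so it has a finite resolution by objects which are flat over $R'$. For flat $Y$, filter $Y$ by the submodules generated in degrees at most $k$. These are exact functors of $Y$, and the successive quotients are $(Y/R'_+Y)_k\otimes R'$. By resolution and additivity, the $K$-groups of the graded category are $\sG_n^H(A)\otimes\Z[t,t^{-1}]$, where $t$ is the shift of grading.

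Apply this to the Rees algebra $R'=\bigoplus_kR_kz^k$ and to $R'/zR'=\mathrm{gr}R$. The quotient of the graded category for $R'$ by the $z$-torsion objects is $\cM^H(A\otimes R)$. After d\'evissage, the first map in the localisation sequence is multiplication by $1-t$ on $\sG_n^H(A)\otimes\Z[t,t^{-1}]$. It is injective with cokernel $\sG_n^H(A)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmEq}]
Objects of $\cB(A)$ have finite length and the simple ones have only scalar endomorphisms. Hence (i) follows by d\'evissage.

Taking the fibre at the base point is an equivalence $\cM^B(A\otimes\C[B/T])\cong\cM^T(A)$. The polynomial ring $\C[B/T]$ is graded by the height of $T$-weights, and the associated increasing filtration is $B$-stable. Lemma~\ref{LemHtp} therefore gives~(iii).

For (iv), let $x$ be a variable of weight $\chi$. The quotient of $\cM^H(A\otimes\C[x])$ by the $x$-torsion objects is $\cM^H(A\otimes\C[x,x^{-1}])\cong\cM^{H'}(A)$. The sequence follows from localisation, d\'evissage, Lemma~\ref{LemHtp} and the exact sequence
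$$0\to X\otimes x\C[x]\to X\otimes\C[x]\to X\to0.$$

It remains to prove (ii). For a $B$-module $Y$, let $\widetilde Y$ be the associated sheaf on $G/B$, which is flat over the structure sheaf. Take $Y\in\cM^B(A)$ and a $B$-equivariant coherent sheaf $\cE$ on $G/B$. Then $H^i(G/B,\cE\otimes\widetilde Y)$ is a $B$-equivariant $A$-module. It is finitely generated if $Y=A\otimes V$ with $\dim V<\infty$. Every $Y$ is a quotient of such an object, so finite generation holds in general, by descending induction on~$i$.

Derived global sections of $\cE\otimes\widetilde Y$ thus define a biadditive pairing
$$\sK_0^B(G/B)\times\sG_n^B(A)\to\sG_n^B(A),\qquad(\cE,y)\mapsto\cE\ast y.$$
Derived global sections of $\widetilde Y$ define a map $\ind:\sG_n^B(A)\to\sG_n^G(A)$. The projection formula reads $\ind(f\,\res\,x)=\ind(f)\,x$, for $f\in R(T)$ and $x\in\sG_n^G(A)$.

The map $R(T)\otimes R(T)\to\sK_0^B(G/B)$, $a\otimes b\mapsto a\widetilde b$, is surjective by \cite[Proposition~1.6]{KL2}. Write the class of the skyscraper sheaf at the base point as $\sum_ja_j\widetilde{b_j}$. This class acts as the identity in the pairing, so
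\begin{equation}\label{eqDiag}
y\;=\;\sum_ja_j\,\res\,\ind(b_jy),\qquad\mbox{for all $y\in\sG_n^B(A)$.}
\end{equation}
Hence $y\mapsto\sum_j\ind(b_jy)\otimes a_j$ is a right inverse of the map in (ii). It sends $f\,\res\,x$ to $x\otimes\sum_ja_j\,\ind(b_jf)$. This equals $x\otimes f$, by \eqref{eqDiag} for $A=\C$, so it is a left inverse as well.

None of these arguments changes when we take finite coefficients.
\end{proof}

\section{Finitely generated modules}\label{SecG}

\subsection{The groups $\sG_n$}
By Example~\ref{ExHC}, the next theorem covers all primitive quotients for semisimple Lie algebras and classical Lie superalgebras.

\begin{thm}\label{ThmG}
Let $A$ be a Harish-Chandra algebra and $N=N(A)$.
\begin{enumerate}[(i)]
\item Forgetting the right action induces an isomorphism $\Lambda(A)\otimes_{R(G)}\Z\cong\sG_0(A)$. This group is finitely generated of rank $N$, and its torsion is killed by $|W|$.
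\item For $n\ge1$, we have $\sG_n(A)\cong\sK_n(\C)^N\oplus F_n$, with $F_n$ finite and negligible.
\item For any quotient algebra $A'$ of $A$, the kernel of $\sG_0(A')\to\sG_0(A)$ is killed by~$|W|$.
\item If $\Lambda(A)$ is free over $R(G)$, then the product map $\sG_0(A)\otimes\sK_n(\C)\to\sG_n(A)$ is bijective. The same holds with finite coefficients in $\sK_n(\C)$ and $\sG_n(A)$.
\end{enumerate}
\end{thm}

The module $\Lambda(A)$ need not be free. The following proposition bounds its failure to be so.

\begin{prop}\label{PropRet}
The $R(G)$-module $\Lambda(A)$ is finitely generated of rank $N(A)$. There are a free $R(G)$-module $F(A)$ of finite rank and $R(G)$-linear maps
$$\Lambda(A)\xrightarrow{\;\varphi\;}F(A)\xrightarrow{\;\psi\;}\Lambda(A)$$
whose composition is multiplication by $|W|$.
\end{prop}
\begin{proof}
Let $\cC\subset\cM^B(A)$ be the full subcategory on which the right action \eqref{eqRight} of $\fn$ is zero. The underlying $A$-modules lie in $\cO(A)$, so they have finite length. The right action of $\fh$ is by endomorphisms in $\cC$. On a simple object it is therefore given by some $\nu\in\fh^\ast$, and then every $A$-submodule is $B$-stable. It follows that the simple objects of $\cC$ are the pairs $(L,\nu)$, with $L$ simple in $\cO(A)$ and $\nu$ in the coset of $\Upsilon$ containing the weights of~$L$. The Grothendieck group $F(A)$ of $\cC$ is thus a free $R(T)$-module of rank $N(A)$. In particular it is free over $R(G)$.

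The inclusion of $\cC$ induces $\iota:F(A)\to\sG_0^B(A)$. For $X\in\cM^B(A)$, the complex $X\otimes\bigwedge^\bullet\fn$ which computes the homology of the right $\fn$-action is a complex in $\cM^B(A)$. Its homology lies in $\cC$, because a Lie algebra acts trivially on its homology. The Euler characteristic gives an $R(T)$-linear map $\kappa:\sG_0^B(A)\to F(A)$. Set
$$\Delta\;=\;\prod_{\alpha>0}(1-e^\alpha)\;=\;\sum_i(-1)^i\big[\textstyle\bigwedge^i\fn\big].$$
Computing the Euler characteristic from the terms of the complex gives $\iota\kappa=\Delta$. For $X\in\cC$ the homology is $X\otimes H_\bullet(\fn)$, so also $\kappa\iota=\Delta$. Hence $\sG_0^B(A)$ has rank $N(A)$ over $R(T)$. By Theorem~\ref{ThmEq}(ii) it equals $\Lambda(A)\otimes_{R(G)}R(T)$, so $\Lambda(A)$ has rank $N(A)$ over $R(G)$.

By the Weyl character formula, $\delta(f)=\sum_{w\in W}w(f/\Delta)$ defines an $R(G)$-linear map $\delta:R(T)\to R(G)$. It satisfies $\delta(\Delta)=|W|$. Thus $\varphi=\kappa\circ\res$ and $\psi=(1\otimes\delta)\circ\iota$ have the required composition. As $\Lambda(A)$ is a free abelian group, $\varphi$ is injective. Since $R(G)$ is noetherian, $\Lambda(A)$ is finitely generated.
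\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmG}]
Choose a basis $\chi_1,\ldots,\chi_r$ of $\Upsilon$, and let $T_i\subset T$ be the common kernel of $\chi_1,\ldots,\chi_i$. Consider the natural maps
$$\gamma_n^i:\;\Lambda(A)\otimes_{R(G)}R(T_i)\otimes_{\Z}\sK_n(\C)\;\to\;\sG_n^{T_i}(A).$$
By Theorem~\ref{ThmEq}(i)--(iii), each $\gamma_n^0$ is bijective. Set $u=1-e^{\chi_{i+1}}$. The cokernel of $u$ on the source of $\gamma_n^i$ is the source of $\gamma_n^{i+1}$. If we replace $\Lambda(A)$ by a free module, then $u$ becomes injective. By Proposition~\ref{PropRet}, the kernel of $u$ on the source of $\gamma^i_n$ is therefore killed by $|W|$. Theorem~\ref{ThmEq}(iv) gives exact sequences
$$0\to\sG_n^{T_i}(A)/u\,\sG_n^{T_i}(A)\to\sG_n^{T_{i+1}}(A)\to\ker\big(u\,|\,\sG_{n-1}^{T_i}(A)\big)\to0,$$
where the last term is zero for $n=0$. By induction on $i$, all $\gamma_n^i$ are isogenies. They are bijective if $n=0$ or if $\Lambda(A)$ is free. Since $T_r$ is trivial, this proves (iv) and the isomorphism in (i).

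Multiplication by $|W|$ on $\sG_0(A)$ now factors through the free abelian group $F(A)\otimes_{R(G)}\Z$, so it kills the torsion. Moreover, $\Q\otimes\Lambda(A)$ is a finitely generated projective module over the domain $\Q\otimes R(G)$. All its fibres have dimension $N$, which completes (i).

For $n\ge1$, the group $\sK_n(\C)$ is divisible and has finite $m$-torsion for every $m$, by \cite{Su}. The source of $\gamma_n^r$ is thus $\sK_n(\C)^N$ and its kernel is finite. The image is a divisible group isomorphic to $\sK_n(\C)^N$. It has a complement $F_n$, which is negligible. Let $m>0$ kill $F_n$. By Theorem~\ref{ThmEq} and induction on $i$, each $\sG_n^{T_i}(A;\Z/m)$ is finitely generated over $R(T_i)$. Hence $\sG_n(A;\Z/m)$ is finite, and it contains $\sG_n(A)/m=F_n$. This proves (ii).

For (iii), note that $F(A')\subset F(A)$ is spanned by part of an $R(T)$-basis. Let $\pi$ be the corresponding projection. Then $\psi\pi\varphi:\Lambda(A)\to\Lambda(A')$ restricts to multiplication by $|W|$ on $\Lambda(A')$. Now apply $-\otimes_{R(G)}\Z$.
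\end{proof}

\subsection{An explicit presentation}
Write $\mathrm{ch}L_\mu=\sum_\zeta p_{\zeta\mu}\,\mathrm{ch}M_\zeta$. The integers $p_{\zeta\mu}$ are known from Kazhdan--Lusztig theory. Combining Theorem~\ref{ThmG}(i) with (B1) and (B2) gives the following.

\begin{cor}\label{CorPres}
Let $I$ be as in Example~\ref{ExHC}(a). Then $\Lambda(U/I)$ is the span of the elements $\sum_\zeta p_{\zeta\mu}[\zeta,\nu]$, where $IL_\mu=0$ and $\nu\in\mu+\Upsilon$ is dominant. The group $\sG_0(U/I)$ is the quotient of $\Lambda(U/I)$ by its images under the operators
$$[\zeta,\nu]\;\mapsto\;\sum_{\eta\in\Upsilon}\dim V^\eta\,\big([\zeta,\nu-\eta]-[\zeta,\nu]\big),$$
where $V=\bigoplus_\eta V^\eta$ runs over the fundamental representations of $G$.
\end{cor}

\begin{example}
The group $\Lambda(U_\lambda)$ has a basis indexed by the orbits in $\Upsilon$ of the dot stabiliser of $\lambda$. So $\sG_0(U_\lambda)$ is the group of coinvariants of this stabiliser in $R(T)\otimes_{R(G)}\Z$. For $\mathfrak{sl}_2$ and $\lambda=-\rho$, we take coinvariants of $x\mapsto x^{-1}$ on $\Z[x]/(x-1)^2$ and find $\Z\oplus\Z/2$. The torsion in Theorem~\ref{ThmG}(i) thus does occur.
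\end{example}

\section{Projective modules}\label{SecK}

From now on, $A=U/I$ is as in Example~\ref{ExHC}(a). It has finitely many prime ideals, all of them primitive, and we regard them as ideals of $U$.

\begin{thm}\label{ThmK}
The group $\sK_0(A)$ is the direct sum of $\Z^{N(A)}$ and a negligible group. The groups $\sK_n(A)$ are negligible for $n<0$.
\end{thm}

\subsection{The simple ring attached to a primitive ideal}
Let $P$ be a primitive ideal of $U$ and set $d(P):=d(U/P)$. Every proper quotient of $U/P$ has smaller dimension. The prime ring $U/P$ has finite length as a bimodule, so it has a smallest non-zero ideal $J_P$. This is a simple bimodule, with annihilator $P$ on both sides. Let $Y_P$ be its projective cover in $\cB(U/P)$, and set
$$S_P:=\End_U(Y_P)^{\op},\qquad h_P:=\Hom_U(Y_P,-).$$
Since $J_P^2=J_P$, we have $J_PY_P=Y_P$. The trace ideal of $Y_P$ is therefore $J_P$, and $S_P$ is a simple Harish-Chandra algebra. Every finitely generated projective $U/P$-module $Y$ with $J_PY=Y$ lies in $\add\,Y_P$.

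The functor $h_P$ is the exact quotient functor from $U/P$-modules to $S_P$-modules, and it kills exactly the modules annihilated by $J_P$. Let $n(P)$ be the number of weights $\mu$ with $\Ann L_\mu=P$. The localisation sequence and Theorem~\ref{ThmG}(i) and (iii) show that
\begin{equation}\label{eqGS}
\sG_0(S_P)\mbox{ is isogenous to }\Z^{n(P)}.
\end{equation}

For $P\supset I$, let $\widehat Y_P$ be the projective cover of $J_P$ in $\cB(A)$, so that $\widehat Y_P/P\widehat Y_P=Y_P$.

\begin{lem}\label{LemSeq}
Let $\Sigma$ be a set of minimal primes of $A$, and let $A^\Sigma$ be the quotient of $A$ by the trace ideal of $\widehat Y=\bigoplus_{P\in\Sigma}\widehat Y_P$. The primes of $A^\Sigma$ are the primes of $A$ outside $\Sigma$, and there is an exact sequence
$$\bigoplus_{P\in\Sigma}\sK_0(S_P)\to\sK_0(A)\to\sK_0(A^\Sigma)\to\bigoplus_{P\in\Sigma}\sK_{-1}(S_P)\to\sK_{-1}(A)\to\cdots.$$
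With coefficients in $\Z/p$ it extends to all degrees.
\end{lem}
\begin{proof}
Take $P\in\Sigma$ and a prime $Q\ne P$ of $A$. Then $Q\not\subset P$, so $QJ_P=J_P$ and hence $Q\widehat Y_P=\widehat Y_P$. This proves the claim about primes. It also shows that reduction modulo the $P\in\Sigma$ is a surjection $\End_A(\widehat Y)^{\op}\to\prod_{P\in\Sigma}S_P$. An element of the kernel has image in $Q\widehat Y$ for every prime $Q$, so the kernel is nilpotent. Now apply (K3) and (K4).
\end{proof}

Two Harish-Chandra algebras will be called {\em equivalent} if some Harish-Chandra bimodule gives a Morita equivalence between them.

\begin{lem}\label{LemSing}
Let $\lambda$ and $\nu$ be as in (B3). For every primitive ideal $Q\supset\fm_\nu$, there is a primitive ideal $P\supset\fm_\lambda$ such that $S_Q$ is equivalent to $S_P$.
\end{lem}
\begin{proof}
By (B3), $U_\nu=\End_U(Y)^{\op}$ for a projective object $Y$ of $\cB(U_\lambda)$. By the description of the primes in a corner ring, $U/Q=\End_U(Y/PY)^{\op}$ for some prime $P$ of $U_\lambda$. Then $Y'=(Y/PY)\otimes_UY_Q$ is projective in $\cB(U/P)$, with $\End_U(Y')^{\op}=S_Q$. As $U/P$ is prime, $\Hom_U(Y',J_PY')$ is a non-zero ideal of this simple ring. Hence $J_PY'=Y'$. So $Y'$ and $Y_P$ have the same trace ideal, and $h_P(Y')$ gives the equivalence.
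\end{proof}

\begin{lem}\label{LemProj}
Let $S$ and $S'$ be simple Harish-Chandra algebras. Every Harish-Chandra $(S,S')$-bimodule $E$ is projective on both sides.
\end{lem}
\begin{proof}
By symmetry we only treat the left side. We can assume $E\ne0$, so that $d(S)=d(E)=d(S')$. There is an exact sequence $0\to E'\to S\otimes V\to E\to0$ in $\cB(S)$. Since $E'$ has finite length, it suffices to show that $\Omega:=\Ext^1_S(E,X)$ vanishes for every simple $X\in\cB(S)$.

The right annihilator $Q\subset U$ of $X$ is prime, and $d(Q)=d(X)=d(S)$. Let $D$ be the Goldie quotient ring of $U/Q$. The torsion submodule of the left $S$-module $X$ is a sub-bimodule, finitely generated on the right. It is thus killed by one regular element of the simple ring $S$, so it is zero. Regular elements of $S$ then act injectively on the $D$-module $X\otimes_UD$, which has finite length, so they act bijectively. This makes $X\otimes_UD$ a module over the Goldie quotient ring of $S$, and hence an injective $S$-module. Therefore
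$$\Omega\otimes_UD\;\cong\;\Ext^1_S(E,X\otimes_UD)\;=\;0.$$
So $\Omega$ is a finitely generated torsion right $U/Q$-module, of Gelfand--Kirillov dimension less than $d(S)$. It is an $(S',U)$-bimodule, and by \cite[Lemma~5.3]{KrL} its dimension as a left $U$-module is less than $d(S)=d(S')$ as well. If $\Omega$ were non-zero, the simple ring $S'$ would embed in a finite sum of copies of $\Omega$. This is impossible.
\end{proof}

\subsection{The $K$-groups of $S_P$}

\begin{prop}\label{PropS}
For every primitive ideal $P$, the groups $\sK_n(S_P)$ with $n<0$ are negligible, and the Cartan map $\sK_0(S_P)\to\sG_0(S_P)$ is an isogeny.
\end{prop}
\begin{proof}
By Lemma~\ref{LemSing} we can fix a regular dominant $\lambda$ and consider only primitive ideals containing $\fm_\lambda$. We use the notation of (B4).

{\em A combination of projective functors.} Fix $d\ge0$. Let $C$ be the Grothendieck group of $\cH_\lambda$, and $C'\subset C$ the submodule spanned by the $[X_w]$ with $d(X_w)<d$. Let $\mathfrak a\subset\Z W^\lambda$ be the span of the $[\theta_w]$ with $d(X_w)\ge d$.

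By (B4), $(U/Q)\theta_w$ is non-zero only if $QX_w=0$, which forces $d(X_w)\le d(Q)$. A simple bimodule $X$ with right annihilator $Q$ satisfies $X\theta_w\cong X\otimes_U(U/Q)\theta_w$. Hence $\mathfrak a$ annihilates $C'$. In particular,
\begin{equation}\label{eqAdd}
(U/P)\theta_w\in\add\,Y_P,\qquad\mbox{if $d(P)=d\le d(X_w)$,}
\end{equation}
because $\theta_w$ then kills the quotient of $U/P$ by $J_P$.

Let $\varepsilon\in\Q W^\lambda$ be the central idempotent which generates the annihilator of $C'_{\Q}$. Then $\mathfrak a_{\Q}\subset\varepsilon\,\Q W^\lambda$ and $C'_{\Q}\subset C_{\Q}(1-\varepsilon)$. The ranks of $\mathfrak a$ and $C'$ add up to $|W^\lambda|$, so both inclusions are equalities. The element $|W|\varepsilon$ lies in $\Z W^\lambda$, hence in $\mathfrak a$. Writing $|W|\varepsilon=\sum_wc_w[\theta_w]$, where $c_w\in\Z$ and only $w$ with $d(X_w)\ge d$ occur, we get
\begin{equation}\label{eqIdem}
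\sum_wc_w[X\theta_w]\;\equiv\;|W|\,[X]\pmod{C'},\qquad\mbox{for all $X\in\cH_\lambda$.}
\end{equation}

{\em Splitting the exact sequence.} Let $I_d$ be the intersection of the primitive ideals $P\supset\fm_\lambda$ with $d(P)\le d$, and let $\Sigma$ be the set of those with $d(P)=d$. Choose $k\ge1$ such that $I_d^k$ kills every $(U/P)\theta_w$ with $P\in\Sigma$ on the right, and set $A_d=U/I_d^k$. We claim that, for $n\le0$, the map
$$j:\;\bigoplus_{Q\in\Sigma}\sK_n(S_Q)\to\sK_n(A_d)$$
from Lemma~\ref{LemSeq} admits a map $\sigma$ in the other direction with $\sigma j=|W|$.

By \eqref{eqAdd} and (K2), for $P\in\Sigma$ and $c_w\neq0$ the $(S_P,A_d)$-bimodule $h_P((U/P)\theta_w)$ induces a map $\sigma_{P,w}:\sK_n(A_d)\to\sK_n(S_P)$. Let $\sigma$ have components $\sum_wc_w\sigma_{P,w}$. For $P,Q\in\Sigma$ and $X\in\cH_\lambda$ with $PX=0=XI_d^k$, set
$$E(X)\;:=\;h_P\big(X\otimes_{A_d}\widehat Y_Q\big).$$
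This is exact in $X$. For simple $X$ it vanishes unless the left and right annihilators of $X$ are $P$ and $Q$, so it vanishes when $d(X)<d$. In the remaining case it is a Harish-Chandra $(S_P,S_Q)$-bimodule. By Lemma~\ref{LemProj}, $E(X)$ is therefore projective over $S_P$ for every~$X$. By (K2) and (K3), it induces a map $\sK_n(S_Q)\to\sK_n(S_P)$, which depends additively on the class of $X$ modulo $C'$.

The $(P,Q)$-entry of $\sigma j$ is the map induced by $\sum_wc_w[(U/P)\theta_w]$. By \eqref{eqIdem} it is $|W|$ times the map induced by $E(U/P)$. This bimodule is $S_P$ if $P=Q$ and zero otherwise, which proves the claim.

By Lemma~\ref{LemSeq} and (K3), $\sK_n(U/I_d)$ is now isogenous to $\sK_n(U/I_{d-1})\oplus\bigoplus_{P\in\Sigma}\sK_n(S_P)$. We have $U/I_{-1}=0$, and $U/I_d=U_\lambda$ for large $d$. Hence $\bigoplus_{P\supset\fm_\lambda}\sK_n(S_P)$ is isogenous to $\sK_n(U_\lambda)$ for $n\le0$. The ring $U_\lambda$ has finite global dimension, by \cite{HS}. So (K1) proves the assertion for $n<0$. With Theorem~\ref{ThmG}, it also shows that
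\begin{equation}\label{eqSum}
\bigoplus_{P\supset\fm_\lambda}\sK_0(S_P)\mbox{ is isogenous to }\Z^{|W|}.
\end{equation}

{\em The Cartan map.} Fix $P$ and take $d=d(P)$. By Theorem~\ref{ThmG}(i) for $U/P$, the group $\sG_0(S_P)$ is generated by the classes of the $h_P(X)$, with $X$ a simple Harish-Chandra bimodule with left annihilator $P$. By (B2), $X$ occurs in some $[\mu,\nu]$, and we can arrange that $\mu\in W^\lambda\cdot\lambda$ and that $\nu$ is dominant. By (B1) and (B3), $X\cong X_y\theta_\lambda^\nu$ for some $X_y$ with left annihilator $P$. Applying $\theta^\nu_\lambda$ and $h_P$ to \eqref{eqIdem} gives
$$|W|\,[h_P(X)]\;=\;\sum_wc_w\,[h_P(X_y\theta_w\theta_\lambda^\nu)]\quad\mbox{in $\sG_0(S_P)$.}$$
Let $Q$ be the right annihilator of $X_y$, so $d(Q)=d$. By \eqref{eqAdd}, each module on the right lies in $\add\,h_P(X_y\otimes_UY_Q)$. It is projective by Lemma~\ref{LemProj}. Thus $|W|$ kills the cokernel of the Cartan map.

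We have $\sum_{P\supset\fm_\lambda}n(P)=|W|$. By \eqref{eqGS} and \eqref{eqSum}, the sum of the Cartan maps is a map between groups isogenous to $\Z^{|W|}$. Its cokernel is negligible, so its kernel is too.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmK}]
We use induction on the number of primes of $A$, and apply Lemma~\ref{LemSeq} with $\Sigma=\{P\}$ for a minimal prime $P$. The statement for $n<0$ follows from Proposition~\ref{PropS}. The composition
$$\sK_0(S_P)\to\sK_0(A)\to\sK_0(U/P)\xrightarrow{\;h_P\;}\sG_0(S_P)$$
is the Cartan map, which is an isogeny. By \eqref{eqGS}, $\sK_0(A)$ is therefore isogenous to $\Z^{n(P)}\oplus\sK_0(A^\Sigma)$. Finally, $N(A)=n(P)+N(A^\Sigma)$.
\end{proof}

\section{Projective modules in type $A$}\label{SecA}

\subsection{A basis of projective bimodules}
In this subsection and the next, $\fk$ is still arbitrary. Order $\C$ lexicographically, comparing real parts first. The set
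$$\mathcal D=\{\nu\in\fh^\ast\,|\,\langle\nu+\rho,\alpha^\vee\rangle\ge0\mbox{ for all simple roots }\alpha\}$$
is a fundamental domain for the dot action. Its elements are dominant and their stabilisers are generated by simple reflections. Fix $\mu\in\fh^\ast$. By (B1), the $\nu\in\mathcal D\cap(\mu+\Upsilon)$ with $X(\mu,\nu)\ne0$ are cut out by one lower bound on each coordinate $\langle\nu+\rho,\alpha^\vee\rangle$. They thus form a set $\nu_\mu+\Upsilon^+$.

The simple objects of $\cB(A)$ are the $X(\mu,\nu)$ with $IL_\mu=0$ and $\nu\in\nu_\mu+\Upsilon^+$. Let $Y(\mu,\nu)$ be the projective cover of $X(\mu,\nu)$ in $\cB(A)$.

\begin{thm}\label{ThmA}
Assume that all simple ideals of $\fk$ are of type $A$. Then $\sK_0(U/I)$ is free of rank $N(U/I)$, with basis $\{[Y(\mu,\nu_\mu)]\,|\,IL_\mu=0\}$, and $\sK_n(U/I)=0$ for $n<0$.
\end{thm}

For a Harish-Chandra algebra $S$, let $\Lpr(S)$ be the Grothendieck group of the projective objects in $\cB(S)$. The next lemma gives an analogue of Steinberg's basis \cite{St}.

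\begin{lem}\label{LemBasis}
The $R(G)$-module $\Lpr(A)$ is free, with basis $\{[Y(\mu,\nu_\mu)]\,|\,IL_\mu=0\}$.
\end{lem}
\begin{proof}
Set $q(\nu)=(\nu+\rho,\nu+\rho)\in\C$. Take $\nu=\nu_\mu$ and $\eta\in\Upsilon^+$. The multiplicity of $Y(\mu',\nu')$ in $Y(\mu,\nu)\otimes L_\eta^\ast$ is
$$\big[X(\mu',\nu')\otimes L_\eta:X(\mu,\nu)\big]\;=\;\big[\cL(M_{\nu'}\otimes L_\eta^\ast,L_{\mu'}):X(\mu,\nu)\big].$$
It vanishes unless $\nu'\in W\cdot(\nu+\eta')$ for a weight $\eta'$ of $L_\eta$. In that case
$$q(\nu+\eta)-q(\nu')\;=\;2(\nu+\rho,\eta-\eta')+(\eta,\eta)-(\eta',\eta')\;\ge\;0.$$
Equality forces $\eta'$ to be conjugate to $\eta$ under the stabiliser of $\nu$, and then $\nu'=\nu+\eta$. The stabiliser of $\nu+\eta$ is contained in that of $\nu$. So the same computation shows that the component of $M_{\nu+\eta}\otimes L_\eta^\ast$ with the central character of $\nu$ is $M_\nu$. For $\nu'=\nu+\eta$ the multiplicity is therefore $\delta_{\mu\mu'}$.

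Hence $Y(\mu,\nu_\mu)\otimes L_\eta^\ast$ is the sum of $Y(\mu,\nu_\mu+\eta)$ and objects $Y(\mu',\nu')$ with $q(\nu')<q(\nu_\mu+\eta)$. Only finitely many pairs $(\mu',\nu')$ have $q(\nu')$ below a given bound. By unitriangularity, the classes of the $Y(\mu,\nu_\mu)\otimes L_\eta^\ast$ form a $\Z$-basis of $\Lpr(A)$.
\end{proof}

\subsection{Finite coefficients}
Fix a prime $p$ and write $\bK_n=\sK_n(-;\Z/p)$. We call a Harish-Chandra algebra $S$ {\em good} if the product map
$$\big(\Lpr(S)\otimes_{R(G)}\Z\big)\otimes\bK_n(\C)\;\to\;\bK_n(S)$$
is bijective for all $n\in\Z$. This property is invariant under equivalence. By (K3), it is also unaffected by dividing by a nilpotent ideal.

\begin{lem}\label{LemGood}${}$
\begin{enumerate}[(i)]
\item If $A$ has finite global dimension, then it is good.
\item Let $P$ be a minimal prime of $A$. If two of $S_P$, $A$ and $A^{\{P\}}$ are good, then so is the third.
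\end{enumerate}
\end{lem}
\begin{proof}
Since $G$ is reductive, an object of $\cB(A)$ which is projective over $A$ is projective in $\cB(A)$. In (i) we thus have $\Lpr(A)=\Lambda(A)$. The claim follows from Lemma~\ref{LemBasis}, Theorem~\ref{ThmG}(iv) and (K1).

For (ii), consider the indecomposable projective objects in $\cB(A)$. Those whose top has left annihilator $P$ are the summands of the objects $\widehat Y_P\otimes V$. They correspond to the indecomposable projective objects in $\cB(S_P)$. The others reduce bijectively to those in $\cB(A^{\{P\}})$. We get an exact sequence of $R(G)$-modules
$$0\to\Lpr(S_P)\to\Lpr(A)\to\Lpr(A^{\{P\}})\to0,$$
which splits by Lemma~\ref{LemBasis}. It therefore stays exact after tensoring with $\Z$ and with $\bK_n(\C)$. Join these sequences for all $n$ by zero maps. The product maps then form a morphism to the long exact sequence of Lemma~\ref{LemSeq}. The squares involving connecting maps commute, because every product class in $\bK_n(A^{\{P\}})$ lifts to $\bK_n(A)$. Now apply the five lemma.
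\end{proof}

\subsection{Two-sided cells}
Now assume that all simple ideals of $\fk$ are of type $A$. Let $\lambda$ be regular and dominant, so $W^\lambda$ is a product of symmetric groups. For a primitive ideal $P\supset\fm_\lambda$, let $C_P\subset\Lambda(S_P)$ be the span of the classes of the simple objects $h_P(X_w)$, where $X_w$ has left annihilator $P$. Projective functors make it a $W^\lambda$-module.

The primitive ideals containing $\fm_\lambda$ correspond to the left cells of $W^\lambda$, and the $C_P$ are the cell modules. We use the following consequences, for $P$ and $Q$ in the same two-sided cell; see \cite[Theorem~1.4]{KL1}, \cite{Vo} and \cite[Chapters 5, 14 and 16]{Ja}.
\begin{enumerate}[(a)]
\item Exactly one $X_w$ has left annihilator $P$ and right annihilator $Q$. We call it $X_{PQ}$. In particular $d(P)=d(Q)$ and $X_{PP}=J_P$.
\item The modules $\C\otimes C_P$ and $\C\otimes C_Q$ are simple, and there is an isomorphism between them which matches their bases.
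\end{enumerate}

\begin{lem}\label{LemCell}
If $P$ and $Q$ lie in the same two-sided cell, then $S_P$ and $S_Q$ are equivalent.
\end{lem}
\begin{proof}
Set $E_{PQ}=h_P(X_{PQ}\otimes_UY_Q)$. By Lemma~\ref{LemProj}, the functor $E_{PQ}\otimes_{S_Q}-$ from $\cB(S_Q)$ to $\cB(S_P)$ is exact. It commutes with projective functors, so it induces a homomorphism of $W^\lambda$-modules $C_Q\to C_P$.

The evaluation map
$$X_{PQ}\otimes_UY_Q\otimes_{S_Q}h_Q(U/Q)\;\to\;X_{PQ}$$
has kernel and cokernel killed by $J_Q$ on the right. These have dimension less than $d(P)$, so $h_P$ kills them. Our functor thus sends the simple object $h_Q(U/Q)=h_Q(J_Q)$ to the simple object $h_P(X_{PQ})$. By (b) and Schur's lemma, $C_Q\to C_P$ sends every basis element to a basis element.

In particular, $E_{PQ}\otimes_{S_Q}h_Q(X_{QP})\cong h_P(X_w)$ for some $X_w$ with left annihilator $P$. This object is killed by $P$ on the right and has dimension $d(P)$, so the right annihilator of $X_w$ is $P$ too. By (a), $X_w=J_P$. Applying $-\otimes_UY_P$ gives
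$$E_{PQ}\otimes_{S_Q}E_{QP}\;\cong\;h_P(J_P\otimes_UY_P)\;\cong\;S_P.$$
The same holds with $P$ and $Q$ exchanged.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmA}]
We first prove that every $S_P$ is good, by induction on $d(P)$. In type $A$, every central character has a dominant representative whose integral roots are generated by simple roots. By Lemma~\ref{LemSing} we can thus assume that $P\supset\fm_\lambda$, where the integral roots of $\lambda$ are generated by a set $\Pi$ of simple roots and $\langle\lambda,\alpha^\vee\rangle=0$ for $\alpha\in\Pi$. Such a $\lambda$ is regular and dominant.

For $\Theta\subset\Pi$, the weight $\lambda$ is a character of the standard parabolic subalgebra of type~$\Theta$. Let $Q_\Theta$ be the annihilator of the induced module. Then $U/Q_\Theta$ is the ring of global sections of a sheaf of twisted differential operators on a partial flag variety, and localisation holds for it; see \cite{BB,BoBr,HP}. So $U/Q_\Theta$ has finite global dimension. The ideal $Q_\Theta$ is primitive and belongs to the two-sided cell of $w_\Theta w_\Pi$, the product of the two longest elements. In type $A$ these elements meet all two-sided cells of $W^\lambda$.

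Choose $Q=Q_\Theta$ in the two-sided cell of $P$. By Lemma~\ref{LemGood}(i), $U/Q$ is good. All primes $Q'$ of $(U/Q)^{\{Q\}}$ have $d(Q')<d(P)$. This algebra is therefore good, by induction and repeated use of Lemma~\ref{LemGood}(ii). The same lemma now shows that $S_Q$ is good. By Lemma~\ref{LemCell}, so is $S_P$.

By Lemma~\ref{LemGood}(ii) again, $A=U/I$ is good, for every prime $p$. We have $\bK_n(\C)=0$ for $n=1$ and for $n<0$, so the same holds for $A$. Hence $\sK_0(A)$ is torsion-free, and $\sK_n(A)$ is divisible for $n<0$. By Theorem~\ref{ThmK}, $\sK_0(A)$ is free of rank $N(A)$ and $\sK_n(A)=0$ for $n<0$. Finally, $\Lpr(A)\otimes_{R(G)}\Z\to\sK_0(A)$ is a map between free abelian groups of finite rank which is bijective modulo every prime. It is an isomorphism, and Lemma~\ref{LemBasis} provides the basis.
\end{proof}

\begin{example}
The algebra $U(\mathfrak{sl}_4)$ has ten primitive ideals with trivial central character. In order of decreasing $d(P)$, the groups $\sK_0(U/P)$ are free of ranks
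$$24;\qquad 12,\;12,\;12;\qquad 9,\;6;\qquad 4,\;4,\;4;\qquad 1.$$
The rank $9$ is not that of the Grothendieck group of any partial flag variety of $\mathrm{SL}_4$.
\end{example}

\begin{Question}
Does Theorem~\ref{ThmA} hold for every semisimple Lie algebra? By the last paragraph of its proof, it would suffice to show that all the algebras $S_P$ are good.
\end{Question}

\end{document}
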